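\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{H\"older continuity for parabolic equations with generalized Orlicz growth and the sharpness of the non-logarithmic condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded solutions of parabolic equations modelled on
$$u_t-\dv\Big(g(x,t,|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=0,$$
where $g$ has $(p,q)$-growth and $g(\cdot,\cdot,\vv/r)$ is comparable to a constant on cylinders of radius $r$ for $r\le\vv\le\lambda(r)$. Skrypnik and Voitovych proved continuity when $\int_0\lambda(r)\,dr/r=\infty$ and the equation is either degenerate or singular. We remove the second assumption. We also show that solutions are H\"older continuous if, in addition, $\lambda$ decays more slowly than a small power of $r$. The integral condition is optimal when $p\le n$ or $n(q-p)>(p-2)(p-n)$. In the remaining range the critical exponent in the condition $\int_0\lambda^\gamma(r)\,dr/r=\infty$ is $\gamma=\frac{p(q-p)}{(q-2)(p-n)}$.
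\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain and let $\Omega_T=\Omega\times(0,T)$. The subject of this paper is the equation
\begin{equation}\label{eq}
u_t-\dv\A(x,t,\nabla u)=0\quad\text{in }\Omega_T .
\end{equation}
Here $\A$ is a Carath\'eodory vector field such that, with constants $0<K_1\le K_2$,
\begin{equation}\label{str}
\A(x,t,\xi)\cdot\xi\ge K_1\,g(x,t,|\xi|)\,|\xi|,\qquad |\A(x,t,\xi)|\le K_2\,g(x,t,|\xi|).
\end{equation}
The measurable function $g(x,t,\vv)\ge0$ vanishes for $\vv=0$ and satisfies in $\Omega_T$
\begin{itemize}
\item[(g$_0$)] $c_0^{-1}\le g(x,t,1)\le c_0$;
\item[(g$_1$)] $(\mathrm w/\vv)^{p-1}\le g(x,t,\mathrm w)/g(x,t,\vv)\le(\mathrm w/\vv)^{q-1}$ for $\mathrm w\ge\vv>0$, where $1<p<q$.
\end{itemize}
Put $\bar p=\min\{p,2\}$, $\bar q=\max\{q,2\}$ and $Q_{r,\theta}(x_0,t_0)=B_r(x_0)\times(t_0-\theta,t_0)$. Let $\lambda:(0,1]\to(0,1]$ be non-decreasing. At a point $(x_0,t_0)\in\Omega\times(0,T]$ we impose the following non-logarithmic condition:
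\begin{itemize}
\item[(g$_2$)] there are $c_1\ge2$ and $0<R_0<\min\{1,t_0,\operatorname{dist}(x_0,\partial\Omega)\}$ such that for $0<r\le R_0$
$$g(x,t,\vv/r)\le c_1\,g(y,\tau,\vv/r),\qquad (x,t),(y,\tau)\in Q_{r,r^{\bar p}}(x_0,t_0),\quad r\le\vv\le\lambda(r).$$
\end{itemize}
We call $n,p,q,K_1,K_2,c_0,c_1$ the data.

\begin{remark}\label{remdp}
The main example is the double-phase function
\begin{equation}\label{dp}
g(x,t,\vv)=\vv^{p-1}+a(x,t)\vv^{q-1}=\vv^{p-1}\big(1+(b\vv)^{q-p}\big),\qquad a=b^{q-p},
\end{equation}
with bounded $b\ge0$. It satisfies (g$_2$) if, on the cylinders $Q_{r,r^{\bar p}}(x_0,t_0)$, either $\osc a\le C(r/\lambda(r))^{q-p}$ or $\osc b\le Cr/\lambda(r)$. Indeed, for $\vv\le\lambda(r)$ the quantity $a\,(\vv/r)^{q-p}$, respectively $b\vv/r$, then has bounded oscillation.
\end{remark}

Problems with non-standard growth go back to Zhikov \cite{Zh}, Marcellini \cite{Ma} and Lieberman \cite{Li}. In the logarithmic case $\lambda\equiv1$, bounded solutions of elliptic double-phase problems were studied in \cite{CM,BCM}. For the parabolic problem see \cite{BS}, and the paper of Kim, Moring and S\"arki\"o \cite{KMS}, who proved H\"older continuity for $a\in C^{\kappa,\kappa/2}$ and $2\le p<q\le p+\kappa$. For $g=g(\vv)$, Hwang and Lieberman \cite{HL} proved H\"older continuity when $p\ge2$ or $q\le2$; their earlier preprint \cite{HL0} had announced a proof that does not separate the two types. Antonini \cite{An} recently obtained Schauder estimates for mixed growth laws $g=g(\vv)$, when $\A$ is differentiable and elliptic in $\xi$ and H\"older continuous in $x$.

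Continuity under non-logarithmic conditions was studied in \cite{AK,SV1,HSV}. The closest result to ours is due to Skrypnik and Voitovych \cite[Theorem 1.1]{SV}. They assume the inequality in (g$_2$) on the larger cylinders $Q_{r,r}$, a doubling condition and a power lower bound for $\lambda$, and
\begin{equation}\label{div1}
\int_0\lambda(r)\,\frac{dr}r=+\infty .
\end{equation}
They prove that bounded solutions are continuous at $(x_0,t_0)$, provided that $g(x_0,t_0,\vv)/\vv$ is non-decreasing (the degenerate case) or non-increasing (the singular case) for large $\vv$. The later Harnack inequality \cite{SSY} also assumes such monotonicity, and it gives continuity only under a condition stronger than \eqref{div1}.

On the negative side, irregular minimizers of double-phase functionals have been obtained from the Lavrentiev phenomenon \cite{Zh,ELM,BDS,BaSu}. To our knowledge, the sharpness of \eqref{div1} has not been decided, even for elliptic equations.

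\begin{definition}
A function $u\in L^\infty(\Omega_T)\cap C_{\rm loc}(0,T;L^2_{\rm loc}(\Omega))$ is a bounded weak solution of \eqref{eq} if $\nabla u\in L^m_{\rm loc}(\Omega_T)$ and $\A(\cdot,\cdot,\nabla u)\in L^{m/(m-1)}_{\rm loc}(\Omega_T)$ for some $m\in(1,\infty)$, and \eqref{eq} holds in the sense of distributions.
\end{definition}

The solutions considered in \cite{SV,KMS} correspond to $m=q$. Oscillations, suprema and infima of solutions are always essential ones. Our results involve the exponent
$$\gamma_*=\frac{p\,(q-p)}{(q-2)(p-n)}\quad\text{if }p>n,\qquad \gamma_*=+\infty\quad\text{if }p\le n .$$

\begin{theorem}\label{th1}
Let $u$ be a bounded weak solution of \eqref{eq}, \eqref{str}. Assume {\rm(g$_0$)}, {\rm(g$_1$)}, and {\rm(g$_2$)} at a point $(x_0,t_0)\in\Omega\times(0,T]$. Suppose that
\begin{equation}\label{div}
\int_0\lambda^\gamma(r)\,\frac{dr}r=+\infty\qquad\text{for }\gamma=1\text{ or for some }\gamma>\gamma_* .
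\end{equation}
Then $\osc_{Q_{r,r}(x_0,t_0)}u\to0$ as $r\to0$, and if $t_0<T$, then $u$ is continuous at $(x_0,t_0)$.

Moreover, there is $\alpha\in(0,1)$, depending only on the data, with the following property. If also $\lambda(r)\ge r^\alpha$ for all small $r$, then
\begin{equation}\label{hol}
\osc_{Q_{r,r^{\bar q}}(x_0,t_0)}u\le Cr^\alpha,\qquad0<r\le R_0 .
\end{equation}
The rate of convergence and the constant $C$ depend only on the data, $R_0$, $\lambda$ and $\|u\|_\infty$.
\end{theorem}

In particular, if these assumptions hold at all points with the same $\lambda$ and $c_1$, and with $R_0$ locally bounded below, then $u$ is continuous, respectively locally H\"older continuous, in $\Omega_T$.

\begin{theorem}\label{th2}
Let $n\ge2$ and $1<p<q$. Let $\lambda:(0,1]\to(0,1]$ be non-decreasing, and suppose that
$$\int_0\lambda^\gamma(r)\,\frac{dr}r<+\infty\qquad\text{for some }\gamma\in(0,1]\text{ with }\gamma<\gamma_* .$$
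Then there are a ball $\Omega$ centred at the origin, $T>0$, a bounded function $a\ge0$, a strictly monotone field $\A$ satisfying \eqref{str} with $g$ from \eqref{dp}, and a bounded weak solution $u$ of \eqref{eq} with the following properties.
\begin{itemize}
\item[\rm(i)] If $p<n$, then $a$, $\A$ and $u$ do not depend on $t$, and $|b(x)-b(y)|\le C|x-y|/\lambda(|x-y|)$, so {\rm(g$_2$)} holds at every point. We have $u\in W^{1,m}(\Omega)$ for all $m<n$, and $\osc_{B_r(0)}u\ge2$ for all small $r$.
\item[\rm(ii)] If $p\ge n$, then $a\le C(r/\lambda(r))^{q-p}$ in $Q_{r,r}(0,T)$, so {\rm(g$_2$)} holds at $(0,T)$. We have $u\in L^q_{\rm loc}(0,T;W^{1,q}(\Omega))$, and $\osc_{Q_{r,r}(0,T)}u\ge2$ for all small $r$.
\end{itemize}
\end{theorem}

\begin{remark}
The inequality $\gamma_*>1$ means that $p\le n$ or $n(q-p)>(p-2)(p-n)$. In this range \eqref{div1} is \emph{necessary and sufficient} for the first conclusion of Theorem \ref{th1} to hold for all equations of our class.

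For $\lambda(r)=\ln^{-\beta}(e/r)$ and arbitrary $n,p,q$, solutions satisfy \eqref{hol} if $\beta\le1$ or $\beta<1/\gamma_*$. They may be discontinuous if $\beta>\max\{1,1/\gamma_*\}$.
\end{remark}

\begin{remark}
Theorem \ref{th1} contains \cite[Theorem 1.1]{SV}, whose assumptions imply (g$_0$) locally. For $\lambda(r)=1/\ln(e/r)$ the estimates of \cite{SV,HSV} give only a logarithmic modulus of continuity, so \eqref{hol} improves them for elliptic equations as well.

For $\lambda\equiv1$ we obtain the H\"older continuity result of \cite{KMS} for all $p>1$, with $a\in C^{\kappa,\kappa/\bar p}$ and $q\le p+\kappa$. We also cover equations with measurable coefficients that are neither degenerate nor singular. An example is $g(\vv)=\vv^{1+\frac14\sin\ln\ln\vv}$ for $\vv\ge e$, with $g(\vv)=\vv$ for $\vv\le e$.
\end{remark}

\begin{remark}
The sharpness statement has three limitations. If $\gamma_*\le1$, we determine the critical exponent but not the behaviour at it; for $\lambda(r)=\ln^{-\beta}(e/r)$ the single case $\beta=1/\gamma_*>1$ stays open. For $p\ge n$ the discontinuity forms at the final time, and (g$_2$) is claimed only at that point. Finally, the fields $\A$ in Theorem \ref{th2} are gradients of convex functions of $\xi$, but these functions are not radial. For $q<n$, part (i) gives an interior discontinuity in exactly the setting of \cite{SV}.
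\end{remark}

We now describe the method and the plan of the paper. Section \ref{s2} contains the energy estimate and a De Giorgi type lemma. In Section \ref{s3} we reduce the oscillation without any monotonicity of $g(\vv)/\vv$. We combine DiBenedetto's alternative \cite[Chap.~III]{DB} with an idea of Chen and DiBenedetto \cite{CD}, \cite[Chap.~IV]{DB}, who exploit the sign of the time derivative of an integral of the truncated solution. In the form used here, that idea needs only an upper bound for the intrinsic time scale on a finite range of levels.

Sections \ref{s4} and \ref{s5} prove Theorem \ref{th1} for $\gamma=1$ and for $\gamma>\gamma_*$. If $\omega$ is the current oscillation, we truncate at a level comparable to $\min\{\omega,\lambda(r)\}$, where \cite{SV} uses $\omega\lambda(r)$. This choice yields \eqref{hol}. Section \ref{s6} contains the examples.

\section{Auxiliary material and integral estimates}\label{s2}

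In Sections \ref{s2}--\ref{s5} the positive constants $c,C$ depend only on the data, unless stated otherwise. We write $B_L=B_L(0)$, $B=B_1$, $G(x,t,\vv)=\vv\,g(x,t,\vv)$, and
$$\zeta(x)=\min\{1,\,2(1-|x|)_+\}.$$
A \emph{solution in} $B_L\times[t_1,t_2)$ is a bounded weak solution in an open set containing $\overline{B_L}\times[t_1,t_2)$. If $u$ is a solution, then $\pm u+\mathrm{const}$ solves an equation satisfying \eqref{str} with the same $g$. In this section and the next, (g$_0$) and (g$_2$) are not assumed.

\subsection{Auxiliary propositions}

The following two lemmas are classical; see \cite[Chap.~I]{DB}.

\begin{lemma}\label{iso}
If $f\in W^{1,1}(B_\rho)$ and $k<l$, then
$$(l-k)\,|\{f\ge l\}|\,|\{f\le k\}|\le C(n)\rho^{n+1}\int_{\{k<f<l\}}|\nabla f|\,dx .$$
\end{lemma}

\begin{lemma}\label{geo}
Let $y_j\ge0$ satisfy $y_{j+1}\le Db^jy_j^{1+\delta}$, where $D,b>1$ and $\delta>0$. If $y_0\le D^{-1/\delta}b^{-1/\delta^2}$, then $y_j\to0$.
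\end{lemma}

By the H\"older and Sobolev inequalities, a function $z\ge0$ that vanishes on the lateral boundary of a cylinder satisfies
\begin{equation}\label{sob}
\iint z^{1+2/n}\,dxdt\le C(n)\Big(\sup_t\int z^2\,dx\Big)^{1/n}\iint|\nabla z|\,dxdt .
\end{equation}

\subsection{The energy estimate}

We place the cut-off function inside the truncation.

\begin{lemma}
Let $w\ge0$ be a solution in $B_L\times[t_1,t_2)$. Let $k>0$, let $h(t)\ge0$ be Lipschitz, and put $z=(\zeta(x/L)-w/k-h)_+$. Then $\int_{B_L}z^2dx$ is locally absolutely continuous in $t$, and for a.e.\ $t$
\begin{equation}\label{en1}
\frac d{dt}\int_{B_L}z^2dx+\frac1{k^2}\int_{\{z>0\}}\big(K_1G(x,t,|\nabla w|)-CG(x,t,k/L)\big)dx\le2|h'|\,|\{z(\cdot,t)>0\}|.
\end{equation}
For $L=1$ this implies
\begin{equation}\label{en2}
\frac d{dt}\int_Bz^2dx+\frac1k\int_{\{z>0\}}g(x,t,k)\big(c|\nabla z|^p-C\big)dx\le2|h'|\,|\{z(\cdot,t)>0\}|.
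\end{equation}
\end{lemma}

\begin{proof}
Since $w\ge0$, we have $0\le z\le1$, and $z$ vanishes on the lateral boundary. Testing the equation with $z$, by means of Steklov averages, we get
$$\frac d{dt}\int z^2dx+\frac2{k^2}\int_{\{z>0\}}\A(x,t,\nabla w)\cdot\nabla\big(w-k\zeta(x/L)\big)dx=-2h'\int z\,dx .$$
Twice the second integrand is at least $2g(x,t,|\nabla w|)(K_1|\nabla w|-2K_2k/L)$. Treating the cases $K_1|\nabla w|\ge4K_2k/L$ and $K_1|\nabla w|<4K_2k/L$ separately, we obtain \eqref{en1}. For \eqref{en2} use $G(x,t,|\nabla w|)\ge G(x,t,k)((|\nabla w|/k)^p-1)$ and $|\nabla z|\le|\nabla w|/k+2$.
\end{proof}

\subsection{A De Giorgi type lemma}

For a solution $w\ge0$ set
$$E_k(t)=\int_B\big(\zeta-w(\cdot,t)/k\big)_+^2\,dx .$$
The logarithmic dependence on $H$ in the next lemma will matter in Section \ref{s5}.

\begin{lemma}\label{dg}
There is $c_*=c_*(n,p,q,K_1,K_2)\in(0,1)$ with the following property. Let $w\ge0$ be a solution in $B\times[t_1,t_2)$, and suppose that in this cylinder
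$$\frac k{H\Theta}\le g(x,t,k)\le\frac k\Theta$$
for some $k,\Theta>0$ and $H\ge3$. If
$$\tau:=\frac{t_2-t_1}\Theta\le\frac{c_*}{\ln^2H}\qquad\text{and}\qquad E_k(t_1)\le c_*\Big(\frac\tau H\Big)^{n+1},$$
then $w\ge k/2$ in $B_{1/2}\times(\frac{t_1+t_2}2,t_2)$. If moreover $E_k(t_1)=0$, then $w\ge k/2$ in $B_{1/2}\times(t_1,t_2)$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by decreasing $t_2$. After a change of the time variable we may assume that $t_1=0$, $\Theta=1$ and $t_2=\tau$. Integration of \eqref{en2} gives
\begin{equation}\label{en3}
\sup_t\int z^2dx+\frac1H\iint|\nabla z|\,dxdt\le C\int z^2(x,0)\,dx+C(1+\sup|h'|)\,|\{z>0\}|,
\end{equation}
where sets are now measured in $B\times(0,\tau)$.

First let $h$ be constant. Put $m(h)=|\{\zeta-w/k>h\}|$ and $\nu=E_k(0)$. By \eqref{en3}, $d^2m(h+d)\le C\tau(\nu+m(h))$ for all $d>0$. We take $d=\sqrt{2C\tau}$ and iterate $\lfloor1/(4d)\rfloor$ times. This gives
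\begin{equation}\label{m14}
m(1/4)\le\nu+Ce^{-c/\sqrt\tau}.
\end{equation}

Next let $h_j(t)=\frac12-2^{-j-2}+(1-2t/\tau)_+$. The corresponding functions $z_j$ vanish at $t=0$, and $z_j\ge2^{-j-3}$ where $z_{j+1}>0$. By \eqref{sob} and \eqref{en3}, the numbers $y_j=|\{z_j>0\}|$ satisfy
$$y_{j+1}\le C4^j(H/\tau)^{1+1/n}y_j^{1+1/n},\qquad y_0\le m(1/4).$$
By Lemma \ref{geo}, $y_j\to0$ if $m(1/4)\le c'(\tau/H)^{n+1}$ with a suitable $c'>0$. This follows from \eqref{m14} when $c_*$ is small. Indeed, then $e^{-c/(2\sqrt\tau)}\le H^{-n-1}$, and $\tau^{-n-1}e^{-c/(2\sqrt\tau)}$ is as small as we wish. Hence $\zeta-w/k\le1/2$ for $t>\tau/2$.
\end{proof}

\section{Reduction of the oscillation}\label{s3}

Let $g_*(\vv)$ satisfy (g$_1$) and $g_*(1)=1$. The time scale of the level $k$ is $\theta(k)=k/g_*(k)$. This function is continuous, $\theta(1)=1$, and $k\le\theta(k)\le k^{-q}$ for $0<k\le1$. It need not be monotone.

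We call a level $k$ \emph{admissible} if $c_1^{-1}g_*(k)\le g(x,t,k)\le c_1g_*(k)$ in the cylinder under consideration. For an admissible level and a solution $w\ge0$, \eqref{en2} gives
\begin{equation}\label{ode}
\theta(k)E_k'(t)+c_2^{-1}D_k(t)\le c_2,\qquad D_k(t):=\int_B|\nabla(\zeta-w/k)_+|^p\,dx,
\end{equation}
where $c_2$ depends only on the data. Put
$$I=\int_B\zeta^2dx,\qquad\delta_0=\min\Big\{\frac{c_*}{c_1\ln^2(c_1^2)},\frac I{8c_2}\Big\}\le\frac12,\qquad\nu(\delta)=c_*\Big(\frac\delta{c_1}\Big)^{n+1}.$$
Lemma \ref{dg} with $\Theta=\theta(k)/c_1$ and $H=c_1^2$ shows that, for admissible $k$ and $0<\delta\le\delta_0$,
\begin{equation}\label{dg2}
E_k(-\delta\theta(k))\le\nu(\delta)\quad\Longrightarrow\quad w\ge k/2\ \text{ in }B_{1/2}\times(-\delta\theta(k)/2,0).
\end{equation}
We also use the weighted measure $M_k(t)=\int_{\{w(\cdot,t)<k\zeta\}}\zeta^2dx$. For $\sigma\in(0,1)$ we have $(\zeta-w/k)^2\ge(1-2\sigma)\zeta^2$ on the set $\{w<\sigma k\zeta\}$. Therefore
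\begin{equation}\label{EM}
E_k\le M_k\le I,\qquad M_{\sigma k}\le E_k+2\sigma I .
\end{equation}

\begin{lemma}\label{shr}
For $\beta>0$ and $N\ge1$ there is $\eta=\eta(\beta,N)\in(0,\frac1{16}]$, depending also on the data, with the following property. Let $w\ge0$ be a solution in $B\times[-S,0)$. Suppose that every $k\in[\eta,1]$ is admissible and satisfies $\theta(k)\le NS$. Suppose also that
\begin{equation}\label{meas}
|\{x\in B:\ w(x,t)\ge\zeta(x)/16\}|\ge\beta
\end{equation}
for all $t\in[-S,0)$. Then $w\ge\eta/2$ in $B_{1/2}\times(-\delta_0\eta/(2N),0)$.
\end{lemma}

\begin{proof}
Put $\nu=\frac12\nu(\delta_0/N)$ and $\Lambda=c_2(c_2+2NI)$.

\emph{Claim.} There is $d\in(0,\min\{\nu,I\}]$, depending only on the data, $\beta$ and $N$, such that for $k\le1/16$
$$E_k(t)\ge\nu\ \text{ and }\ D_k(t)\le\Lambda\quad\Longrightarrow\quad E_k(t)\le M_k(t)-d .$$

To see this, choose $\kappa,l\in(0,\frac12]$ such that $B'=B_{1-\kappa}$ satisfies $|B\setminus B'|\le\frac14\min\{\beta,\nu\}$, and $l^2|B|\le\nu/4$. Let $z=(\zeta-w/k)_+$, and let $f=z/\zeta\in[0,1]$ in $B'$. Since $\zeta\ge2\kappa$ in $B'$, the norm $\|\nabla f\|_{L^p(B')}$ is bounded in terms of $\kappa$ and $\Lambda$. By \eqref{meas}, $|\{f=0\}|\ge\beta/2$. Since $E_k(t)\ge\nu$, we also have $|\{f\ge l\}|\ge\nu/2$. Lemma \ref{iso} and H\"older's inequality now bound $|\{0<f<l\}|$ from below. On this set $\zeta^2-z^2\ge3\kappa^2$. As $M_k-E_k=\int_{\{z>0\}}(\zeta^2-z^2)\,dx$, the claim follows.

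Define
$$P(t)=I\,(-1-2t/S)_+,\qquad Y(k)=\sup_{-S\le t<0}\big(M_k(t)-P(t)\big)\le I .$$
Let $k\le1/16$ be admissible with $\theta(k)\le NS$. We show that
\begin{equation}\label{bar}
E_k(t)-P(t)\le\max\{\nu,\,Y(k)-d\}\qquad\text{for }-S\le t<0 .
\end{equation}
This holds for $t=-S$, because $P(-S)=I$. At a time where it fails, $E_k>\nu$ and $E_k>M_k-d$. For almost every such time the claim gives $D_k>\Lambda$, and then \eqref{ode} gives
$$E_k'\le-2NI/\theta(k)\le-2I/S\le P' .$$
Thus $E_k-P$ is non-increasing on every interval where \eqref{bar} fails. By continuity, \eqref{bar} holds everywhere.

Let $\sigma=d/(4I)$. From \eqref{EM} and \eqref{bar} we get $Y(\sigma k)\le\max\{2\nu,Y(k)-d/2\}$. Hence $Y(\eta)\le2\nu$ for $\eta=\sigma^J/16$, where $J=\lceil2I/d\rceil$. So $E_\eta\le\nu(\delta_0/N)$ on $[-S/2,0)$. This interval contains the time $-\delta_0\theta(\eta)/N$. It remains to apply \eqref{dg2} with $\delta=\delta_0/N$ and to recall that $\theta(\eta)\ge\eta$.
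\end{proof}

\begin{theorem}\label{red}
There are $S_0\ge1$ and $\eps_0\in(0,1)$, depending only on the data, with the following property. Let $u$ be a solution in $B\times[-S_0,0)$ whose oscillation there is at most $\omega$, where $\omega\ge2$. If all levels $k\in[\eps_0,1]$ are admissible, then
$$\osc_{B_{1/2}\times(-\eps_0,0)}u\le\omega-\eps_0 .$$
\end{theorem}

\begin{proof}
We fix the constants in the following order:
$$\beta=\min\{I/4,\nu(\delta_0)\},\quad\eta_0=\eta(\beta,1),\quad S_0=\eta_0^{-q},\quad N=S_0/\delta_0^2,\quad\eta_1=\eta(\beta,N),$$
and $\eps_0=\delta_0\min\{\eta_0,\eta_1\}/(2N)$. The functions $w=u-\inf u$ and $\widetilde w=\omega-w$ are non-negative solutions. It suffices to show that one of them is at least $\eps_0$ in $B_{1/2}\times(-\eps_0,0)$.

The sets $\{w<1\}$ and $\{\widetilde w<1\}$ are disjoint. Interchanging $w$ and $\widetilde w$ if necessary, we may therefore assume that $E_1(-\delta_0)\le I/2$ for $w$. By \eqref{ode}, $E_1\le5I/8$ on $[-\delta_0,0)$. By \eqref{EM}, $M_{1/16}\le3I/4$ there. So \eqref{meas} holds for $t\in[-\delta_0,0)$.

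\emph{First case: $\theta(k)\le S_0/\delta_0$ for all $k\in[\eta_1,1]$.} Apply Lemma \ref{shr} with $S=\delta_0$ and the above $N$.

\emph{Second case: \eqref{meas} holds for all $t\in[-S_0,0)$.} Since $\theta(k)\le S_0$ on $[\eta_0,1]$, Lemma \ref{shr} applies with $S=S_0$ and with $1$ in place of $N$.

\emph{Third case: neither of the above holds.} Then \eqref{meas} fails at some time $t_1\in[-S_0,-\delta_0)$, and
$$\delta_0\theta(1)<|t_1|\le S_0<\delta_0\max_{[\eta_1,1]}\theta .$$
By continuity, $t_1=-\delta_0\theta(k)$ for some $k\in[\eta_1,1]$. At time $t_1$ the set $\{\widetilde w<k\zeta\}$ is contained in $\{w>1\}$, so its measure is less than $\beta\le\nu(\delta_0)$. Now \eqref{dg2}, applied to $\widetilde w$, gives $\widetilde w\ge\eta_1/2$ in $B_{1/2}\times(-\delta_0/2,0)$.
\end{proof}

\section{Continuity in the case $\gamma=1$}\label{s4}

\subsection{Intrinsic cylinders}

In this section and the next we move $(x_0,t_0)$ to the origin and omit it from the notation. The function $g_0(\vv)=\lim_{r\to0}\inf_{Q_{r,r^{\bar p}}}g(\cdot,\cdot,\vv)$ satisfies (g$_0$) and (g$_1$). By (g$_2$), for $r\le R_0$,
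\begin{equation}\label{comp}
c_1^{-1}g_0(\vv)\le g(x,t,\vv)\le c_1g_0(\vv)\quad\text{in }Q_{r,r^{\bar p}}\quad\text{if }1\le\vv\le\lambda(r)/r .
\end{equation}
Put $\theta(r,k)=rk/g_0(k/r)$. Then
\begin{equation}\label{the}
\begin{gathered}
\theta(\sigma r,k)\le\sigma\theta(r,k)\ \text{ for }\sigma\le1,\qquad\theta(r,k/2)\le2^q\theta(r,k),\\
c_0^{-1}r^{\bar q}\le\theta(r,k)\le c_0r^{\bar p}\ \text{ for }r\le k\le1 .
\end{gathered}
\end{equation}
For $r\le R_1:=R_0/c_0$ and $r\le k\le1$, let $\omega(r,k)$ denote the oscillation of $u$ in $Q_{r,\theta(r,k)}$.

By \emph{$(r,k)$-scaling} we mean the passage to $u(rx,\theta(r,k)t)/k$. This function solves an equation that satisfies \eqref{str} with the same $K_1,K_2$ and with
$$\widetilde g(x,t,\vv)=g(rx,\theta(r,k)t,k\vv/r)/g_0(k/r).$$

Fix $\eps=\min\{\eps_0,2^{-q},(c_0S_0)^{-1}\}$. We claim that for $r\le R_1$
\begin{equation}\label{step}
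r\le k\le\eps\lambda(r),\quad\omega\ge\max\{2k,\omega(r,k)\}\quad\Longrightarrow\quad\omega(\eps^2r,k)\le\omega-\eps k .
\end{equation}
Indeed, by \eqref{the} the cylinder $Q_{\eps r,S_0\theta(\eps r,k)}$ lies in $Q_{r,\theta(r,k)}\cap Q_{r,r^{\bar p}}$. Perform the $(\eps r,k)$-scaling and take $g_*(\vv)=g_0(\frac{k\vv}{\eps r})/g_0(\frac k{\eps r})$. All levels $\vv\in[\eps,1]$ are admissible by \eqref{comp}, because $1\le\frac{k\vv}{\eps r}\le\lambda(r)/r$. Theorem \ref{red} reduces the oscillation on $Q_{\eps r/2,\eps_0\theta(\eps r,k)}$, and this cylinder contains $Q_{\eps^2r,\theta(\eps^2r,k)}$.

Put $\eps_1=\eps^2/4$, and define the exponent $\alpha$ of Theorem \ref{th1} by $\eps^{4\alpha}=1-\eps_1$.

\begin{lemma}\label{iter}
Let $\rho\le\min\{R_1,\omega_0\}$ and $k_0=\min\{1,\omega_0\}$, and suppose that $\omega(\rho,k_0)\le\omega_0$. Define
$$r_j=\eps^{2j}\rho,\qquad\lambda_j=\lambda(r_j),\qquad y_0=2\omega_0,\qquad y_{j+1}=y_j-\eps_1\min\{y_j,\lambda_j\}.$$
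Then the oscillation of $u$ in $Q_{r_j,\,r_j^{\bar q}/c_0}$ is at most $y_j$.
\end{lemma}

\begin{proof}
Define
$$(\omega_{j+1},k_{j+1})=\begin{cases}(\omega_j-\eps k_j,\ k_j)&\text{if }k_j\le\min\{\omega_j/2,\eps\lambda_j\},\\(\omega_j,\ k_j/2)&\text{otherwise}.\end{cases}$$
The sequences $\omega_j$ and $\lambda_j$ do not increase, so induction gives
$$r_j\le k_j\le\min\{1,\omega_j\},\qquad k_j\ge\tfrac\eps2\min\{\omega_j,\lambda_j\}.$$
Also $\omega(r_j,k_j)\le\omega_j$ for all $j$. In a step of the first kind this follows from \eqref{step}. In a step of the second kind it follows from $\theta(\eps^2r,k/2)\le\theta(r,k)$.

The numbers $\bar\omega_j=\omega_j+2\eps k_j\in[\omega_j,2\omega_j]$ satisfy in both cases
$$\bar\omega_{j+1}=\bar\omega_j-\eps k_j\le\bar\omega_j-\eps_1\min\{\bar\omega_j,\lambda_j\}.$$
The right-hand side is increasing in $\bar\omega_j$, so $\bar\omega_j\le y_j$. We conclude by the lower bound for $\theta$ in \eqref{the}.
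\end{proof}

Note that $(1-\eps_1)^j=(r_j/\rho)^{2\alpha}$. Suppose that, for one index $j$,
\begin{equation}\label{hit}
y_j\le r_j^\alpha,\qquad\text{and}\qquad\lambda(r)\ge r^\alpha\ \text{ for all }r\le r_j .
\end{equation}
Then induction gives $y_{i+1}=(1-\eps_1)y_i\le r_{i+1}^\alpha$ for all $i\ge j$. Hence \eqref{hit} implies \eqref{hol}.

\subsection{Proof of Theorem \ref{th1} for $\gamma=1$}

Apply Lemma \ref{iter} with $\rho=R_1$ and $\omega_0=2\|u\|_\infty+1$. By \eqref{div1}, $\sum\lambda_j=\infty$. The set $\mathcal J=\{j:y_j>\lambda_j\}$ satisfies $\sum_{j\in\mathcal J}\lambda_j\le y_0/\eps_1$.

Suppose that $\mathcal J\cap[0,j)$ has at least $j/3$ elements for all large $j$. Then the $i$-th element of $\mathcal J$ is at most $3i$ for large $i$. By monotonicity $\sum\lambda_{3i}<\infty$, and hence $\sum\lambda_j<\infty$, a contradiction. So for infinitely many $j$ at least $2j/3$ of the first $j$ indices lie outside $\mathcal J$, and
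$$y_j\le y_0(1-\eps_1)^{2j/3}=y_0(r_j/\rho)^{4\alpha/3}.$$
Thus $y_j\to0$, and $y_j\le r_j^\alpha$ for arbitrarily large $j$. This proves that $\osc_{Q_{r,r}}u\to0$ and, by \eqref{hit}, the assertion \eqref{hol}. The sequence $y_j$ depends only on the quantities listed in the theorem.

It remains to consider later times when $t_0<T$. The following argument uses only that $\osc_{Q_{r,r}}u\to0$, so it also applies in Section \ref{s5}. Let $u_0$ be the limit of $u$ at the origin from the past, and let $l<u_0$. By continuity in $L^2$, $u(\cdot,0)\ge l$ in some ball $B_r$. Suppose that $u\ge m$ in $B_r\times(0,t')$, where $m<l$. We rescale $B_r$ to $B$ and apply the second assertion of Lemma \ref{dg} to $w=u-m$ and $k=l-m$; suitable $H$ and $\Theta$ exist by (g$_0$) and (g$_1$). We obtain $u\ge(m+l)/2$ in $B_{r/2}\times(0,t'')$ for some $t''>0$. Repeating this step shows that the lower limit of $u$ at the origin is at least $l$. The same argument applies to $-u$, so $u$ is continuous at the origin.\qed

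\section{Continuity in the case $\gamma>\gamma_*$}\label{s5}

Here $p>n\ge2$. If $\gamma\ge1$, then \eqref{div} implies \eqref{div1}. So we assume that $\gamma<1$, and we fix $\gamma_*<\gamma_1<\gamma_2<\gamma$. Morrey's inequality will allow us to work at levels much larger than $\lambda(r)$.

\begin{lemma}\label{half}
There is $N_0\ge1$, depending only on the data and $\gamma_1$, with the following property. Let $N\ge N_0$, $r\le R_1$, $r'=r\exp(-N^{\gamma_1})$ and $r\le\ell\le\lambda(r')$. If $\omega(r,\ell)\le N\ell$, then $\omega(r',\ell)\le N\ell/2$.
\end{lemma}

\begin{proof}
Since $\gamma_1>\gamma_*$, there is $\kappa>0$ such that $\gamma_1(q-2)=\frac{p(q-p+\kappa)}{p-n}+\kappa$. Put
$$L=N^{\frac{q-p+\kappa}{p-n}},\qquad k=N^{1-\gamma_1},\qquad S=k^{2-q}N^{-\kappa}.$$
Then
\begin{equation}\label{bal}
N^qL^{n-p}=N^2L^n/S=N^{p-\kappa}.
\end{equation}
Throughout the proof $N$ is large; in particular $L\ge2$, $S\le1/c_0$ and $k\le N/8$. Let $o(\rho)$ be the oscillation of $u/\ell$ in $Q_{\rho,S\theta(\rho,\ell)}$. We show that
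\begin{equation}\label{orho}
o(\rho/2)\le\max\{N/2,\ o(\rho)-k/2\}\qquad\text{for }r'\le\rho\le r/L .
\end{equation}

Perform the $(\rho,\ell)$-scaling and subtract the infimum over $B_L\times(-S,0)$. We obtain a solution $w$ with $0\le w\le N$ in this cylinder. Since $S\theta(\rho,\ell)\le\rho^{\bar p}$ and $L\rho\le\ell\le\lambda(\rho)$, we may use \eqref{comp} with the radii $\rho$ and $L\rho$. Together with (g$_1$) this gives, for $-S<t<0$,
$$c_1^{-1}\le\widetilde g(x,t,1)\le c_1\ \text{ in }B,\qquad\widetilde g(x,t,1/L)\le c_1L^{1-p}\ \text{ in }B_L .$$
Apply \eqref{en1} with the level $2N$ and $h=0$. Then $z>0$ in $B$, and by \eqref{bal}
$$\frac1S\int_{-S}^0\int_B|\nabla w|^p\,dxdt\le C\big(1+N^qL^{n-p}+N^2L^n/S\big)\le C(1+N^{p-\kappa}).$$
By Morrey's inequality there is $t_1\in(-S,-S/2)$ with $\osc_Bw(\cdot,t_1)\le C(1+N^{1-\kappa/p})\le N/4$.

We may assume that $o(\rho)>N/2$. Consider $w-\inf w$ and $\sup w-w$, where the infimum and supremum are taken over $B\times(-S,0)$. At time $t_1$ one of these two functions is at least $N/8\ge k$ in all of $B$. We apply the second assertion of Lemma \ref{dg} to this function. Since $c_1^{-1}k^{p-1}\le\widetilde g(x,t,k)\le c_1k^{q-1}$ in $B$, we may take $\Theta=k^{2-q}/c_1$ and $H=c_1^2k^{q-p}$. The condition on the length of the time interval holds for large $N$, because
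$$|t_1|/\Theta\le c_1N^{-\kappa}\le c_*\ln^{-2}H .$$
So the function is at least $k/2$ in $B_{1/2}\times(-S/2,0)$. In view of \eqref{the}, this proves \eqref{orho}.

Let $J=\lceil N^{\gamma_1}\rceil$ and $\rho_J=2^{-J}r/L$. For large $N$ we have $S\rho_J\ge r'$. Using \eqref{orho} $J$ times, starting from $o(r/L)\le N$, we get $o(\rho_J)\le N/2$. Finally, $Q_{r',\theta(r',\ell)}\subset Q_{\rho_J,S\theta(\rho_J,\ell)}$ by \eqref{the}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th1}]
Here $C$ may also depend on $\gamma_1$ and $\|u\|_\infty$. By \eqref{div} there are arbitrarily small $\bar r$ such that
$$\lambda(\bar r)\ge\ell:=\big(\ln(1/\bar r)\big)^{-1/\gamma_2}.$$
Take such a small $\bar r$. Let $i$ be the least integer with $2^iN_0\ell\ge2\|u\|_\infty+1$. Starting from $r=\ell$, apply Lemma \ref{half} successively with $N=2^iN_0,\dots,2N_0$. This is allowed, because all radii that occur are at least
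$$\ell\exp(-C\ell^{-\gamma_1})=\ell\exp\big(-C\ln^{\gamma_1/\gamma_2}(1/\bar r)\big)\ge\rho:=\bar r^{1/4}.$$
We obtain $\omega(\rho,\ell)\le N_0\ell$. Since $\ell$ is arbitrarily small, $\osc_{Q_{r,r}}u\to0$.

As $p>2$, we have $\theta(\rho,N_0\ell)\le\theta(\rho,\ell)$. So Lemma \ref{iter} applies with $\omega_0=N_0\ell\le1$. As long as $r_j\ge\bar r$, we have $\lambda_j\ge\ell$. Hence $y_j\le\ell$ after at most $\lceil2N_0/\eps_1\rceil$ steps, and from then on $y_j$ is multiplied by $1-\eps_1$ at each such step. For the last $j$ with $r_j\ge\bar r$ we get
$$y_j\le C(r_j/\rho)^{2\alpha}\le Cr_j^{3\alpha/2}\le r_j^\alpha,$$
provided that $\bar r$ is small. Now \eqref{hol} follows from \eqref{hit}.
\end{proof}

\section{Discontinuous solutions. Proof of Theorem \ref{th2}}\label{s6}

\subsection{Preliminaries}

In this section constants may depend on $n,p,q,\gamma,\lambda$ and on parameters already fixed. We write $X\asymp Y$ if $cY\le X\le CY$.

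We prescribe a function and a flux, and read off the equation from them. This is a standard device. Guerra \cite{Gu} recently used it for linear equations, to build solutions whose oscillation decays very slowly from one scale to the next. His coefficients are strongly anisotropic, which \eqref{str} forbids. We therefore use alternating layers of high and low conductivity, as in the laminates of homogenization theory \cite{ZKO}.

\begin{lemma}\label{op}
Let $X$ and $F$ be non-vanishing measurable vector fields on a measurable set $\mathcal S\subset\Omega_T$. Suppose that $F\cdot X\asymp|F||X|$ and $|F|\asymp g(x,t,|X|)$. Then there is a field $\A$ that satisfies \eqref{str}, is the gradient of an even, strictly convex function of $\xi$, and satisfies $\A(x,t,X)=F$ on $\mathcal S$.
\end{lemma}

\begin{proof}
On $\mathcal S$ put $\ee=X/|X|$, $\mathbf f=F/(F\cdot\ee)$ and $\|\xi\|^2=(\mathbf f\cdot\xi)^2+|\xi|^2-(\ee\cdot\xi)^2$. Since $\mathbf f\cdot\ee=1$ and $|\mathbf f|\le C$, we have $\|\xi\|\asymp|\xi|$. At $\xi=X$ we have $\|\xi\|=|X|$ and $\nabla_\xi\|\xi\|=\mathbf f$. Take
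$$\A(x,t,\xi)=\frac{F\cdot\ee}{g(x,t,|X|)}\,g(x,t,\|\xi\|)\,\nabla_\xi\|\xi\|$$
on $\mathcal S$, and $\A=g(x,t,|\xi|)\xi/|\xi|$ elsewhere.
\end{proof}

Next we regularize $\lambda$. For a small $\eps\in(0,\gamma]$, unrelated to the one in Section \ref{s4}, put
$$h(s)=e^{-\eps s}+\eps\int_0^se^{-\eps(s-s')}\lambda^\gamma(e^{-s'})\,ds',\qquad s\ge0 .$$
Then $\lambda^\gamma(e^{-s})\le h(s)\le1$ and $h'=\eps(\lambda^\gamma(e^{-s})-h)$ a.e. Hence
\begin{equation}\label{h}
-\eps h\le h'\le0,\qquad\int_0^\infty h\,ds<\infty .
\end{equation}
Increasing $\lambda$ only strengthens the conclusion of Theorem \ref{th2}. So from now on we assume that $\lambda^\gamma(e^{-s})=h(s)$, where $h$ satisfies \eqref{h} and $h(0)=1$. Then
\begin{equation}\label{slow}
\lambda(R)\le(R/r)^{\eps/\gamma}\lambda(r)\quad\text{for }r\le R\le1 .
\end{equation}
In particular, $r/\lambda(r)$ is non-decreasing.

Finally, fix smooth non-decreasing functions $\chi_1,\chi_2$ on $\mathbb R$ such that $\chi_i(\phi)-\phi$ is $1$-periodic and
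$$\chi_1'\chi_2'\equiv0 .$$
The gradient will be large where $\chi_1'>0$, and the flux will be large where $\chi_2'>0$. Below, $\chi_i'$ stands for $\chi_i'(\phi)$.

\subsection{A stationary example for $p<n$}

We may take $\gamma=1$. Fix $\mu\in(p-1,q-1)$, put $\delta=(n-p)/(2\mu)$, and let $\eps\le\delta/2$. Let $s=\ln(1/|x|)$, and let $\vartheta$ be the angle between $x$ and $\ee_n$. Let $\ee_s=-x/|x|$ and $\ee_\vartheta$ be the corresponding unit vectors. The function $N(s)=\ln(1/h(s))$ tends to infinity and satisfies $0\le N'\le\eps$. Let $\Omega\subset B_{1/8}$ be a ball centred at the origin in which $N\ge1$.

We first work in the upper half of $\Omega$, where $0\le\vartheta\le\pi/2$. Choose functions of $\vartheta$ as follows:
\begin{itemize}
\item $f_1$ is smooth and non-decreasing, equals $\sin^{n-1}\vartheta$ near $0$, and is constant for $\vartheta\ge\pi/8$;
\item $f_2$ is smooth and non-increasing, equals $1$ for $\vartheta\le\pi/8$, and equals $0$ for $\vartheta\ge\pi/4$;
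\item $f_3=\min\{1,2-4\vartheta/\pi\}$.
\end{itemize}
Put $\tau=(f_2+1/N)^{-1}$ and $\phi=\tau-\delta s$. Then $\frac12\le\tau\le N$, $0\le\tau_\vartheta\le C\tau^2$ and $0\le\tau_s\le\eps$. Define
$$W=h\,e^{\vartheta+\delta s+\chi_1(\phi)}\asymp he^\tau\le1,\qquad\Pi=f_1h^{p-1}e^{-\mu\delta s+\mu\chi_2(\phi)}\asymp f_1h^{p-1}|x|^{n-p}e^{\mu\tau},$$
and
$$u=f_3\Big(W-C_1-C_2\int_s^\infty h\,ds'\Big),\qquad F=\frac{\Pi_\vartheta\,\ee_s-\Pi_s\,\ee_\vartheta}{|x|^{n-1}\sin^{n-2}\vartheta}.$$
Here $C_1=1+\sup W$, and $C_2>0$ is chosen below. Let $\mathcal R$ be the reflection in $\{x_n=0\}$. We extend $u$ and $F$ to $\Omega$ by $u(\mathcal Rx)=-u(x)$ and $F(\mathcal Rx)=-\mathcal RF(x)$. Then $u$ is locally Lipschitz in $\Omega\setminus\{0\}$. We have $u\le-1$ for $\vartheta\le\pi/4$, and $u\ge1$ in the opposite cone.

\emph{The flux.} In the upper half, $F$ is generated by the stream function $\Pi$, which vanishes on the axis. The normal component of $F$ does not jump across $\{x_n=0\}$. Hence $\dv F=0$ in $\Omega\setminus\{0\}$. Moreover,
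$$-\Pi_s/\Pi=(p-1)N'+\mu\delta+\mu\chi_2'(\delta-\tau_s)\asymp1,\qquad\Pi_\vartheta/\Pi=f_1'/f_1+\mu\chi_2'\tau_\vartheta\ge0 .$$
So both components of $F$ are non-negative. Since $f_1+f_1'\asymp\sin^{n-2}\vartheta$, and $\tau_\vartheta=0$ for $\vartheta\le\pi/8$, we get
\begin{equation}\label{F1}
|F|\asymp(h/|x|)^{p-1}e^{\mu\tau}(1+\chi_2'\tau_\vartheta).
\end{equation}

\emph{The gradient.} We have $|x|\nabla u=u_s\ee_s+u_\vartheta\ee_\vartheta$, and
$$W_\vartheta=W(1+\chi_1'\tau_\vartheta),\qquad W_s=W\big(\delta-N'-\chi_1'(\delta-\tau_s)\big).$$
We consider three zones.
\begin{itemize}
\item For $\vartheta\le\pi/8$ we have $\tau\le1$ and $\tau_\vartheta=0$. We fix $C_2$ so large that $u_s=W_s+C_2h\ge h$ there. Then $u_s\asymp u_\vartheta\asymp h$.
\item For $\pi/8<\vartheta<\pi/4$ we have $u_\vartheta=W_\vartheta$ and $|u_s|\le CW$. If $\Pi_\vartheta\ne0$, then $\chi_2'\ne0$, so $\chi_1'=0$ and $u_s\asymp u_\vartheta\asymp W$.
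\item For $\vartheta>\pi/4$ we have $he^\tau=1$, $\tau_\vartheta=\Pi_\vartheta=0$, $u_\vartheta\asymp1$ and $|u_s|\le C$.
\end{itemize}
Thus in all zones
\begin{equation}\label{U1}
|x||\nabla u|\asymp u_\vartheta\asymp he^\tau(1+\chi_1'\tau_\vartheta),
\end{equation}
and $u_s\asymp u_\vartheta$ wherever $F\cdot\ee_s\ne0$. Therefore $F\cdot\nabla u\asymp|F||\nabla u|$.

\emph{The coefficient.} Put $a=b^{q-p}$, where $b$ is even in $x_n$ and
$$b=\frac{|x|}{\lambda(|x|)}\left(e^{(\mu+1-q)\tau}\,\frac{1+\chi_2'\tau_\vartheta}{(1+\chi_1'\tau_\vartheta)^{q-1}}\right)^{1/(q-p)}.$$
By \eqref{F1} and \eqref{U1}, $a|\nabla u|^{q-1}\asymp|F|$. Since $\mu>p-1$, also $|\nabla u|^{p-1}\le C|F|$. Lemma \ref{op} gives a field $\A$ with $\A(x,\nabla u)=F$.

The first derivatives of $\tau$, $\tau_\vartheta$ and $\phi$ with respect to $s$ and $\vartheta$ are bounded by $C\tau^3$. As $\mu<q-1$, the second factor in $b$ is bounded together with its first derivatives in $s$ and $\vartheta$. Hence
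$$b\le C|x|/\lambda(|x|),\qquad|\nabla b|\le C/\lambda(|x|).$$
Let $|x-y|=r$. Using the first bound if $|x|\le2r$, and the second if $|x|>2r$, we get $|b(x)-b(y)|\le Cr/\lambda(r)$.

Finally, $N\le\eps s$ gives $|\nabla u|\le C|x|^{-1}\ln^2(1/|x|)$ and $|F|\le C|x|^{1-p-\eps q}$. So $u\in W^{1,m}(\Omega)$ for all $m<n$. For small $\eps$ we also have $F\in L^{p/(p-1)}(\Omega)$ and $|F|=o(|x|^{1-n})$. The last estimate shows that $\dv F=0$ across the origin. Thus $u$ is a bounded weak solution, and part (i) is proved.

\subsection{A time-dependent example for $p\ge n$}

We construct a subsolution that stays above $1$ in a cone whose vertex reaches the origin in finite time.

Now $q>p\ge2$. The inequality $\gamma<\gamma_*$ is equivalent to $q-2-(q-p)/\gamma<n(q-2)/p$. So we can choose $\sigma$ slightly larger than $p/(q-2)$, and then $\mu$, such that
\begin{equation}\label{par}
\sigma(p-2)\le p<\sigma(q-2),\qquad\max\Big\{1,\ q-1-\frac{q-p}\gamma\Big\}<\mu<1+\frac n\sigma .
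\end{equation}
Since $p\ge n$, it follows that $\mu<q-1$. Define $\delta>0$ and $\beta\in(0,1)$ by
$$2\delta+\mu(\sigma+\delta)=n+\sigma,\qquad\beta(\sigma+\delta)=\sigma+\delta/2 .$$
Fix a number $N\ge\max\{2,\sigma,q/(q-2)\}$. Take $\eps$ so small that $\eps\le\sigma/2$ and $\eps(q-p)/\gamma\le\sigma(q-2)-p$.

\medskip\noindent\emph{Step 1. The profile.} For $y=(y',z)\in\mathbb R^{n-1}\times\mathbb R$ put $\varrho=1+|y'|$, and let $\mathbf n=(y'/|y'|,0)$ and $\ee=-\ee_n$. In the cone $D=\{z>\varrho\}$, where $z>1$, define
$$\eta=\frac\varrho z,\qquad\tau=\frac1{1-\eta},\qquad\phi=(\sigma+\delta)\ln\varrho+\tau,\qquad f=\min\{1,(4\eta-1)_+\}.$$
Note that $f<1$ exactly when $\tau<2$. The estimates below are made in $D'=\{1/4<\eta<1\}$, where $f>0$ and $\varrho\asymp z$. There $\phi_\varrho\asymp-\phi_z\asymp\tau^2/z$. The field $V=\phi_z\mathbf n-\phi_\varrho\ee_n$ is tangent to the layers, and
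\begin{equation}\label{ang}
\begin{gathered}
\ee\cdot\nabla\phi\asymp|\nabla\phi|=|V|\asymp\ee\cdot V\asymp\tau^2/z,\qquad\ee\cdot\nabla\eta\asymp|\nabla\eta|\asymp1/z,\\
V\cdot\nabla\phi=0,\qquad V\cdot\nabla\eta=(\sigma+\delta)/z^2 .
\end{gathered}
\end{equation}
Put
$$W_1=z^{-\delta}e^{\chi_1(\phi)}\asymp z^\sigma e^\tau,\qquad W_2=z^{-\delta/2}e^{\beta\phi}\asymp z^\sigma e^{\beta\tau},\qquad\Pi=\varrho^\delta e^{\mu\chi_2(\phi)},$$
$$F_0=z^\delta\varrho^{2-n}(\Pi_z\mathbf n-\Pi_\varrho\ee_n)=z^\delta\varrho^{2-n}\,\Pi\,\Big(\frac\delta\varrho\,\ee+\mu\chi_2'V\Big).$$
With a constant $\Lambda\ge1$ to be fixed in Step 2, define in $D$
$$W=f^N(W_1+\Lambda W_2),\qquad F_1=f^{(N-1)(q-1)}F_0,\qquad F_2=(f^{N-1}z^{\sigma-1})^{p-1}\ee .$$
These vanish in $D\setminus D'$, and $W\to\infty$ at $\partial D$.

We have $\nabla W_1=W_1(\delta\ee/z+\chi_1'\nabla\phi)$ and $\nabla W_2=W_2(\delta\ee/(2z)+\beta\nabla\phi)$. Since $\beta<1$, $|\nabla W_2|\le CW_1/z$. Thus $\nabla W$ is a non-negative combination of $\ee$, $\nabla\phi$ and $\nabla\eta$, and \eqref{ang} gives
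\begin{equation}\label{size}
\begin{aligned}
\ee\cdot\nabla W\asymp|\nabla W|&\asymp f^{N-1}z^{\sigma-1}e^\tau(1+\chi_1'\tau^2),\\
\ee\cdot F_0\asymp|F_0|&\asymp z^{\sigma+1}e^{\mu\tau}(1+\chi_2'\tau^2).
\end{aligned}
\end{equation}
Where $\chi_2'\ne0$ we have $\chi_1'=0$, and then $V\cdot\nabla W\asymp|V||\nabla W|$. Indeed, every term of $\nabla W$ has a non-negative product with $V$. The lower bound comes from the term $\delta W_1\ee/z$ if $f=1$, and from the term containing $\nabla\eta$ if $f<1$. Consequently, uniformly in $\nu\in[0,1]$,
\begin{equation}\label{ang2}
(F_1+\nu F_2)\cdot\nabla W\asymp|F_1+\nu F_2|\,|\nabla W|,\qquad|F_1+\nu F_2|\asymp|F_1|+\nu|F_2| .
\end{equation}

\medskip\noindent\emph{Step 2. The differential inequality.} We show that, for suitable $\Lambda$ and $C_0>0$ and all $\nu\in[0,1]$,
\begin{equation}\label{prof}
\dv(F_1+\nu F_2)\le y\cdot\nabla W-\tfrac\sigma2W+C_0\quad\text{in }D
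\end{equation}
in the sense of distributions. In this step $c$ and $C$ do not depend on $\Lambda$. Put $P=f^Nz^\sigma$. Since $f\le1<z$ and $N\ge\sigma$, we have $P\le(fz)^\sigma$ and $P\le(fz)^N$.

Because $F_0\cdot\mathbf n\le0$, we have off the axis
$$\dv F_0=(n-2)\Big(\frac1{|y'|}-\frac1\varrho\Big)F_0\cdot\mathbf n-\frac\delta z\,F_0\cdot\ee\le-cz^\sigma e^{\mu\tau}.$$
The axis contributes nothing if $n\ge3$, and a non-positive measure if $n=2$. Since $(N-1)(q-1)-1\ge N$, and $\tau<2$ where $f<1$, it follows that
$$\dv F_1\le P\,(C-ce^{\mu\tau}).$$
Next,
$$|\dv F_2|\le CP^{p-1}(fz)^{-p}\le C(P+1).$$
Here we used $P^{p-2}\le(fz)^{\sigma(p-2)}\le(fz)^p$ if $fz\ge1$, and $P^{p-1}\le(fz)^{N(p-1)}\le(fz)^p$ if $fz<1$.

Write $y\cdot\nabla=\mathcal E-\partial_\varrho$, where $\mathcal E=\varrho\partial_\varrho+z\partial_z$. We have $\mathcal Ef=0$, $\mathcal EW_2=\sigma W_2$ and $\mathcal EW_1\ge-\delta W_1$. We estimate $\partial_\varrho W$ by \eqref{size} and obtain
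$$y\cdot\nabla W-\tfrac\sigma2W-\dv(F_1+\nu F_2)\ge P\big(c\Lambda+ce^{\mu\tau}-Ce^\tau\big)-C_\Lambda\frac{P\tau^2e^\tau}{fz}-C .$$
Since $\mu>1$, we can fix $\Lambda$ so that the bracket is at least $\frac c2e^{\mu\tau}$. The sum of the first two terms is then negative only where $fz\le C_\Lambda'\tau^2e^{(1-\mu)\tau}$. On that set $fz$ is bounded. So is $\tau$, because $fz>1$ when $\tau\ge2$. Hence $P/(fz)\le(fz)^{N-1}$ is bounded there too, and \eqref{prof} follows.

\medskip\noindent\emph{Step 3. The subsolution and the coefficient.} For $s\ge0$ put
$$\rho=e^{-s},\qquad\nu=\big(\lambda(\rho)/h\big)^{q-p}=h^{(q-p)(1/\gamma-1)}\le1,\qquad\kappa=(h/\rho)^{p-1}/\nu .$$
Define $s=s(t)$ by $s(0)=0$ and $ds/dt=\kappa/(h\rho)$. Then $s\to\infty$ as $t\to T$, where $T=\int_0^\infty\nu\rho^ph^{2-p}\,ds$ is finite by \eqref{h}. For $x\in\rho D$ let
$$U(x,t)=1+C_0\int_s^\infty h\,ds'-hW(x/\rho),\qquad F(x,t)=-\kappa\,(F_1+\nu F_2)(x/\rho).$$
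By \eqref{h} and \eqref{prof}, with $y=x/\rho$,
\begin{equation}\label{sub}
U_t=-\frac\kappa\rho\Big(C_0+y\cdot\nabla W+\frac{h'}hW\Big)\le\dv F .
\end{equation}

Let $\Omega=B$ and $\mathcal S=\{(x,t)\in\Omega_T:\ x\in\rho D',\ U>0\}$. On $\mathcal S$ we have $hW\le C$, and therefore $he^\tau\le C$. On $\mathcal S$ define
$$a=\frac{\kappa|F_1|}{|\nabla U|^{q-1}}\asymp\Big(\frac\rho{\lambda(\rho)}\Big)^{q-p}z^{q-\sigma(q-2)}\,e^{(\mu+1-q)\tau}\,\frac{1+\chi_2'\tau^2}{(1+\chi_1'\tau^2)^{q-1}}.$$
Put $a=(T-t)^{q-p}$ at the other points with $x_n\ge0$, and extend $a$ evenly in $x_n$. On $\mathcal S$ we have $x_n=\rho z$. Using $\mu<q-1$, \eqref{slow} and the choice of $\eps$, we get $a\le C(x_n/\lambda(x_n))^{q-p}$ there. So $a$ is bounded, and $a\le C(r/\lambda(r))^{q-p}$ in $Q_{r,r}(0,T)$. For each $T'<T$ the function $a$ has a positive lower bound in $\Omega_{T'}$, since $z$ and $\tau$ are bounded on $\mathcal S\cap\Omega_{T'}$.

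On $\mathcal S$ we have $g(x,t,|\nabla U|)=\kappa(\nu|\nabla W|^{p-1}+|F_1|)$. We check that this is comparable to $|F|$. By \eqref{size}, $|F_2|\le C|\nabla W|^{p-1}$, and the two sides are comparable where $f<1$. Where $f=1$, the bound $h\le Ce^{-\tau}$ and \eqref{par} give
$$\frac{\nu|\nabla W|^{p-1}}{|F_1|}\le Cz^{\sigma(p-2)-p}\,\tau^{2(p-1)}\exp\Big[\Big(q-1-\frac{q-p}\gamma-\mu\Big)\tau\Big]\le C .$$
Together with \eqref{ang2}, this shows that Lemma \ref{op} applies with $X=\nabla U$. We use the resulting field for $x_n>0$ and extend it by $\A(\mathcal Rx,t,\xi)=\mathcal R\A(x,t,\mathcal R\xi)$. Then $F=\A(x,t,\nabla U)$ a.e.\ on $\{U>0\}\cap\Omega_T$, because both sides vanish a.e.\ where $f=0$.

\medskip\noindent\emph{Step 4. The solution.} Extend $U_+$ by zero to the upper half of $B$, and then oddly in $x_n$. The resulting function is bounded, and it is Lipschitz in $\overline B\times[0,T']$ for each $T'<T$. In $\Omega_{T'}$ the field $\A$ is monotone and satisfies $\A\cdot\xi\ge c(T')|\xi|^q$ and $|\A|\le C(1+|\xi|^{q-1})$. By the theory of monotone operators \cite[Chap.~2]{Lions}, the Cauchy--Dirichlet problem for \eqref{eq} with these data has a unique solution
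$$u\in C([0,T'];L^2(B))\cap L^q(0,T';W^{1,q}(B)).$$
Since $T'<T$ is arbitrary, this defines $u$ in $\Omega_T$. By the maximum principle $|u|\le\sup U$, and by uniqueness $u$ is odd in $x_n$. In the upper half-ball $u$ therefore has non-negative boundary values, so $u\ge0$ there.

It follows that $(U-u)_+$ vanishes on the parabolic boundary and outside $\{U>0\}$; in particular, it vanishes near $\partial(\rho D)$. We test \eqref{sub} and \eqref{eq} with this function and subtract. Monotonicity of $\A$ gives $\frac d{dt}\int(U-u)_+^2\,dx\le0$, so $u\ge U$. Hence $u\ge1$ where $x_n\ge4(\rho+|x'|)$, and $u\le-1$ in the reflected set. Since $\rho\to0$ as $t\to T$, both sets meet every cylinder $Q_{r,r}(0,T)$ in a set of positive measure. This proves part (ii) and completes the proof of Theorem \ref{th2}.\qed

\end{document}
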